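\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\pa}{\partial}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\T}{{\rm T}}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric sigma model analogues of self-dual electrodynamics: positivity, causality and isometries}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every model for self-dual nonlinear electrodynamics has a supersymmetric $\sigma$-model analogue built from a chiral and a complex linear superfield. For the ModMax theory, Kuzenko and McArthur derived the K\"ahler target space and noticed that its metric is positive for the causal sign of the coupling. Here we derive the target space for an arbitrary self-dual theory with a weak-field limit, and extend the construction to $n$ pairs of superfields with $\sO(2n)$ duality invariance. We find the exact criterion for positivity of the metric, which is strictly weaker than causality. For $n\geq2$ we prove that causality is equivalent to positivity together with non-positivity of the transverse bisectional curvature. For $n=1$ the connected isometry group of every interacting model with positive metric is shown to be exactly $\sU(1)\times\sU(1)$.
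\end{abstract}

\section{Introduction}

In 2013, Kuzenko and McArthur introduced duality rotations for ${\cal N}=1$ supersymmetric $\sigma$-models of the form \cite{KMcA}
\begin{equation}
\int\rd^4x\,\rd^4\theta\,L(\Phi,\bar\Phi,\Sigma,\bar\Sigma)~,\qquad
\bar D_{\dot\alpha}\Phi=0~,\quad \bar D^2\Sigma=0~,
\label{CCL}
\end{equation}
known as chiral and complex linear (CCL) models. On the mass shell, $\pa L/\pa\Sigma$ is chiral and $\pa L/\pa\Phi$ is complex linear, so these derivatives may be rotated into $\Phi$ and $\Sigma$ respectively. The rotations form a $\sU(1)$ symmetry when
\begin{equation}
{\rm Re}\Big(\Phi\,\Sigma+\frac{\pa L}{\pa\Phi}\frac{\pa L}{\pa\Sigma}\Big)=0~.
\label{SD}
\end{equation}
The physical content of \eqref{CCL} is read off after trading $\Sigma$ for a chiral scalar $\Psi$ by the Legendre transformation
\begin{equation}
K(\Phi,\bar\Phi,\Psi,\bar\Psi)=L+\Psi\Sigma+\bar\Psi\bar\Sigma~,\qquad \Psi=-\frac{\pa L}{\pa\Sigma}~.
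\label{Leg}
\end{equation}
The function $K$ is the K\"ahler potential of the target space, and the model is free of ghosts where the K\"ahler metric is positive definite.

Suppose that $L$ depends only on $\omega=(\Phi+\ri\bar\Sigma)(\bar\Phi+\ri\Sigma)$ and $\bar\omega$. Then \eqref{SD} coincides \cite{KMcA} with the self-duality equation of nonlinear electrodynamics \cite{BB,GR1,GZ}, in which $\omega=\frac12(\vec E+\ri\vec B)^2$. In the variables
\begin{equation}
V=\tfrac12\big(|\omega|+{\rm Re}\,\omega\big)~,\qquad U=\tfrac12\big(|\omega|-{\rm Re}\,\omega\big)~,
\end{equation}
this equation reads $L_UL_V=-1$ \cite{GR1}. Its general solution is given by the Courant--Hilbert formula \cite{CH,PS,RT1}
\begin{equation}
L=\ell(\tau)-\frac{2U}{\dot\ell(\tau)}~,\qquad \tau=V+\frac{U}{\dot\ell(\tau)^2}~.
\label{CH}
\end{equation}
Throughout the paper, $\ell$ is smooth on an interval $[0,\tau_{\rm max})$, with $\tau_{\rm max}\leq\infty$, and $\dot\ell>0$. Regularity at $\tau=0$ expresses the existence of a weak-field limit. The choice $\ell=\re^{\gamma}\tau$ gives the ModMax theory \cite{BLST}.

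Building on \cite{SPL}, Russo and Townsend proved \cite{RT1} that the electrodynamics \eqref{CH} is causal, meaning that no constant background supports superluminal perturbations, if and only if
\begin{equation}
\dot\ell\geq1~,\qquad \ddot\ell\geq0~.
\label{causal}
\end{equation}
They also showed that the Hamiltonian follows from the Lagrangian by a substitution of variables \cite{RT2}, and that \eqref{CH} may be viewed as the ModMax theory with a field-dependent coupling \cite{RT3}. The latter formulation has been extended to the vector multiplet in \cite{KR}, and a recent review of the subject is \cite{K26}.

On the $\sigma$-model side, ref.~\cite{KMcA} derived a differential equation for $K$, discussed its power series solutions and treated Born--Infeld type models. The ModMax case was solved in \cite{KMcA2}, with the result
\begin{equation}
K=(\Phi\bar\Phi+\Psi\bar\Psi)\cosh\gamma+|\Phi^2+\Psi^2|\sinh\gamma~.
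\label{KMM}
\end{equation}
There the connected isometry group was identified as $\sU(1)\times\sU(1)$, and it was remarked that the metric is positive for $\gamma>0$, the sign selected by causality. To our knowledge, neither the geometry for general $\ell$ nor the status of this coincidence has been determined.

In this paper we settle both questions. We obtain the K\"ahler potential and metric for every $\ell$ and for any number $n$ of pairs $(\Phi,\Sigma)$. The target space has a distinguished component $\cM$, which for \eqref{KMM} is the one studied in \cite{KMcA2}. The main results are as follows.
\begin{itemize}
\item[(A)] If $\dot\ell(0)\geq1$, the metric on $\cM$ is positive definite if and only if $\dot\ell\geq1$ and $\dot\ell+\tau\ddot\ell>0$. This holds in all causal theories and in some acausal ones.
\item[(B)] The metric is positive on all components if and only if $\dot\ell$ is a constant not exceeding one. In particular, the CCL ModMax model with $\gamma>0$ has a ghost region which \eqref{KMM} does not describe.
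\item[(C)] For $n\geq2$, the electrodynamics is causal if and only if the metric on $\cM$ is positive definite and has non-positive holomorphic bisectional curvature in the directions orthogonal to $(\Phi,\Psi)$ and $(\bar\Phi,\bar\Psi)$.
\item[(D)] Let the metric on $\cM$ be positive definite and $\dot\ell\not\equiv1$. Then $\cM$ is not an Einstein space, and for $n=1$ its connected isometry group is exactly $\sU(1)\times\sU(1)$.
\end{itemize}
We also realise the ModMax $\sigma$-model in terms of free fields subject to one quadratic constraint. All considerations are classical.

\section{Chiral formulation}

We now let $\Phi$ and $\Sigma$ be $n$-component columns, and define
\begin{equation}
S=\Phi^\dagger\Phi-\Sigma^\dagger\Sigma~,\qquad
r=|\Phi^\T\Phi+\bar\Sigma^\T\bar\Sigma|~,\qquad
V=\frac{r+S}{2}~,\quad U=\frac{r-S}{2}~.
\end{equation}
For $n=1$ one has $S={\rm Re}\,\omega$ and $r=|\omega|$. The Lagrangian is given by \eqref{CH} for all $n$. We use the following functions of $\tau$:
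\begin{equation}
y=\re^{\gamma}=\dot\ell~,\quad c=\cosh\gamma~,\quad s=\sinh\gamma~,\quad
m=\tfrac12(y^2-1)=sy~,\quad k=\tau\ddot\ell/\dot\ell~.
\end{equation}
Note that $1+m=cy>0$, and that the causality conditions \eqref{causal} read $m\geq0$, $k\geq0$.\footnote{The dispersion relations of the two photon polarisations are governed by the coefficients $A_-=(1+2m)^{-1}$ and $A_+=(1+2k)^{-1}$, see eq.~(4.5) of \cite{RT3}.}

The CCL field space $\cX$ is the set of triples $(\Phi,\Sigma,\tau)$ with $r\neq0$ and $0<\tau<\tau_{\rm max}$ which obey the second equation in \eqref{CH}. Wherever $y^3+2U\ddot\ell\neq0$, this equation determines $\tau$ locally as a function of $\Phi$ and $\Sigma$. Differentiating \eqref{CH} gives
\begin{equation}
\rd L=y\,\rd V-y^{-1}\rd U=c\,\rd S+s\,\rd r~.
\label{dL}
\end{equation}

To perform the Legendre transformation, we write $\Phi^\T\Phi+\bar\Sigma^\T\bar\Sigma=r\,\re^{2\ri\chi}$ and
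\begin{equation}
\Phi=\re^{\ri\chi}(a_1+\ri a_2)~,\qquad \bar\Sigma=\re^{\ri\chi}(b_1+\ri b_2)~,
\end{equation}
with real $n$-vectors $a_1,a_2,b_1,b_2$. Then
\begin{equation}
a_1\cdot a_2+b_1\cdot b_2=0~,\qquad V=a_1^2-b_2^2~,\qquad U=b_1^2-a_2^2~.
\label{ab}
\end{equation}
Since $\pa r/\pa\Sigma=\re^{2\ri\chi}\Sigma$ and $\pa r/\pa\Phi=\re^{-2\ri\chi}\Phi$, eq.~\eqref{dL} yields
\begin{equation}
\Psi=\re^{\ri\chi}\big(y^{-1}b_1+\ri y\,b_2\big)~,\qquad
\frac{\pa L}{\pa\Phi}=\re^{-\ri\chi}\big(y\,a_1-\ri y^{-1}a_2\big)~.
\label{PsiL}
\end{equation}
In terms of the real $2n$-vectors $\bx=(a_1,y^{-1}b_1)$ and $\bw=(a_2,y\,b_2)$, we therefore have
\begin{equation}
\phi:=\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}=\re^{\ri\chi}(\bx+\ri\bw)~,\qquad
\Upsilon:=\begin{pmatrix}\pa L/\pa\Phi\\ \Sigma\end{pmatrix}=\re^{-\ri\chi}\big(y\,\bx-\ri y^{-1}\bw\big)~.
\label{phi}
\end{equation}
With $v=\bx^2$ and $u=\bw^2$, the relations \eqref{ab} and the equation for $\tau$ become
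\begin{equation}
\bx\cdot\bw=0~,\qquad \tau=v-\frac{u}{y^2}~.
\label{Y}
\end{equation}

The constraints and the equations of motion state that $\phi$ is chiral and $\Upsilon$ is complex linear. A common orthogonal transformation of $\bx$ and $\bw$ preserves \eqref{Y} and acts linearly on both $\phi$ and $\Upsilon$. Thus the model is invariant under $\sO(2n)$ duality rotations. Indeed, \eqref{PsiL} shows that \eqref{SD} holds separately for every component of $\Phi$ paired with every component of $\Sigma$.

Next, $\Psi^\T\Sigma+\Psi^\dagger\bar\Sigma=2y^{-1}b_1^2+2y\,b_2^2$. Adding this to $L=\ell-2y^{-1}(b_1^2-a_2^2)$ gives the K\"ahler potential,
\begin{equation}
K=\ell(\tau)+\frac{2u}{\dot\ell(\tau)}~,\qquad \tau=v-\frac{u}{\dot\ell(\tau)^2}~.
\label{K}
\end{equation}
Here $u$ and $v$ are related to the chiral superfields by
\begin{equation}
N:=v+u=\phi^\dagger\phi~,\qquad \rho:=v-u=\re^{-2\ri\chi}\phi^\T\phi=\pm|\phi^\T\phi|~.
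\label{Nrho}
\end{equation}
Hence $K$ is obtained from $L$ by the replacements $S\to N$ and $r\to\rho$. This is the counterpart of the substitution rule for the Hamiltonian in \cite{RT2,RT3}. For instance, $\ell=\re^\gamma\tau$ gives $K=cN+s\rho$, which is \eqref{KMM} when $n=1$ and $\rho>0$. Both signs of $\rho$ can occur, however.

To describe the range of the variables, let $\cY$ be the manifold of all $(\re^{\ri\chi},\bx,\bw,\tau)$ which satisfy \eqref{Y} and $0<\tau<\tau_{\rm max}$, modulo a simultaneous sign change of the first three entries. The orbits of $\sO(2n)\times\sU(1)$ in $\cY$ are labelled by $\tau$ and
\begin{equation}
z=\frac{2u}{\tau y^2}\in[0,\infty)~.
\end{equation}
The space $\cX$ is the open subset $U+V>0$ of $\cY$. Each orbit contains a point with $b_1=a_2=0$, at which $U=0$, $V=\tau$ and the CCL Lagrangian is regular. For $n=1$ we have $\cX=\cY$, because $\bx=\sqrt v\,(\cos\lambda,\sin\lambda)$ implies $V=\tau\cos^2\lambda$ and $U=y^2\tau\sin^2\lambda$.

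Where $\rho\neq0$, eq.~\eqref{Nrho} determines $\chi$, and hence $\bx$ and $\bw$, locally in terms of $\phi$. Equation \eqref{Y} then determines $\tau$ provided $\Delta:=1-2u\ddot\ell/y^3\neq0$. In the variables $(\tau,z)$,
\begin{equation}
\rho=\tau(1-mz)~,\qquad \Delta=1-kz~.
\end{equation}
Thus $\phi$ provides local complex coordinates on the part $\rho\Delta\neq0$ of $\cY$. The connected component of this part which contains $z=0$ is
\begin{equation}
\cM=\{\,mz<1~,\ kz<1\,\}~.
\label{M}
\end{equation}
We call it the principal sheet.\footnote{In a causal theory, the CCL Lagrangian is regular on all of $\cM$. Indeed, $y\geq1$ gives $U+V\geq\rho>0$, while $U\geq-u$ and $\ddot\ell\geq0$ give $y^3+2U\ddot\ell\geq y^3\Delta>0$.} For the ModMax theory with $\gamma>0$ it is the whole domain $\phi^\T\phi\neq0$, since $y\tau=sN+c\rho$ is positive whenever $\rho$ is.

We turn to the K\"ahler metric. Differentiating \eqref{K} gives
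\begin{equation}
\rd K=c\,\rd N+s\,\rd\rho~,\qquad
\rd\gamma=\kappa\,(s\,\rd N+c\,\rd\rho)~,\qquad \kappa:=\frac{k}{\tau y\Delta}~.
\label{dK}
\end{equation}
Using $\pa_i\rho=\re^{-2\ri\chi}\phi^i$ and $\pa_i\pa_{\bar j}\rho=\phi^i\bar\phi^j/\rho$, we find
\begin{equation}
g=(\pa_i\pa_{\bar j}K)=c\,{\bf 1}+\frac s\rho\,\phi\phi^\dagger+\kappa\,\xi\xi^\dagger~,\qquad
\xi=\re^{-\ri\chi}\big(y\,\bx+\ri y^{-1}\bw\big)~.
\label{g}
\end{equation}
In a real orthonormal basis adapted to $\bx$ and $\bw$, only the first two components of $\phi$ and $\xi$ are non-zero. Up to overall phases, they are $(\sqrt v,\ri\sqrt u)$ and $(y\sqrt v,\ri\sqrt u/y)$. So $g$ has $2n-2$ eigenvalues equal to $c$, and the remaining $2\times2$ block has determinant
\begin{equation}
\cD=c^2+\frac{cs}{\rho}N+c\kappa\Big(y^2v+\frac u{y^2}\Big)+\frac{4s^3\kappa}{\rho}\,uv~.
\end{equation}
The identities $c\rho+sN=y\tau$ and $\rho(y^2v+u/y^2)=y\tau(yv+u/y)-4sc\,uv$ turn this into
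\begin{equation}
\rho\,\cD=cy\tau\big[1+\kappa(yv+u/y)\big]-4s\kappa\,uv~.
\end{equation}
Finally, $yv+u/y=y\tau(1+z)$ and $4uv=\tau^2y^2z(z+2)$. The result is
\begin{subequations}
\begin{align}
\cD&=\frac{(1+m)(1+k)-mk\,z(z+2)}{(1-mz)(1-kz)}\label{D1}\\
&=\frac{1+m}{1-mz}+\frac{1+k}{1-kz}-1+\frac{mk}{(1-mz)(1-kz)}~,\label{D2}
\end{align}
\end{subequations}
with $\det g=c^{2n-2}\cD$. For $k=0$ we recover the determinant $c^2+csN/\rho$ of \cite{KMcA2}.

\section{Target space geometry}

\subsection{Positivity of the metric}

Let us fix $\tau$ and move along $\cM$ by increasing $z$. At $z=0$, the $2\times2$ block of \eqref{g} is ${\rm diag}\big(y(1+k),\,c\big)$, so positivity requires $k>-1$. Granted this, the metric stays positive definite exactly as long as $\cD$ stays positive. There are three cases.
\begin{itemize}
\item If $mk\leq0$, the numerator of \eqref{D1} is at least $(1+m)(1+k)>0$.
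\item If $m>0$ and $k>0$, eq.~\eqref{D2} shows that $\cD>1$.
\item If $m<0$ and $k<0$, all $z\geq0$ belong to $\cM$, and $\cD\to-1$ as $z\to\infty$.
\end{itemize}
Therefore \emph{the metric on $\cM$ is positive definite if and only if, for every $\tau$, one has $k>-1$ and at least one of $m$ and $k$ is non-negative.}

Suppose that $\dot\ell(0)\geq1$. If $\dot\ell<1$ somewhere, the mean value theorem provides a point at which $\dot\ell<1$ and $\ddot\ell<0$, so that $m$ and $k$ are both negative. The criterion thus reduces to
\begin{equation}
\dot\ell\geq1~,\qquad \dot\ell+\tau\ddot\ell>0~,
\label{pos}
\end{equation}
which proves (A). The causality conditions \eqref{causal} imply \eqref{pos}, but the converse is false. For example, $\dot\ell=1+\tau\re^{-\tau}$ satisfies \eqref{pos}, because $\tau^2\re^{-\tau}\leq4\re^{-2}<1$, and yet $\ddot\ell<0$ for $\tau>1$.

Now let us ask for positivity at every point of $\cY$ where the metric is defined. If $mk\neq0$ for some $\tau$, then \eqref{D1} gives $\cD\to-1$ as $z\to\infty$, and the metric is indefinite. Hence $mk\equiv0$. This means that $\frac13y^3-y$ is constant, and so is $y$. In that case $\cD=(1+m)/(1-mz)$, which is positive for all $z\geq0$ precisely when $m\leq0$. This proves (B): \emph{the only models without ghosts anywhere in $\cY$ are the ModMax models with $\gamma\leq0$.}

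The ghost region of the ModMax model with $\gamma>0$ is easy to exhibit. Take $n=1$, $\Phi=a$ and $\bar\Sigma=\ri b$, with $a$ and $b$ real and $\re^{-\gamma}a<b<a$. Then $\omega=a^2-b^2>0$, so the CCL Lagrangian is smooth there. However, $\rho=a^2-\re^{2\gamma}b^2<0$. The K\"ahler potential near this point is \eqref{KMM} with the sign of the second term reversed, and $\cD<0$.\footnote{This is the second root of the quadratic equation for the phase $X$ in \cite{KMcA2}.} So the CCL model is equivalent to \eqref{KMM} only on the principal sheet. For $\gamma<0$ there is a single sheet, $|\phi^\T\phi|>\phi^\dagger\phi\,\tanh|\gamma|$. It is the analogue of the domain of convexity of the ModMax Hamiltonian \cite{BLST,RT3}.

\subsection{Curvature and causality}

Positivity of the metric does not detect the condition $\ddot\ell\geq0$, but the curvature does. Let $n\geq2$, and assume that the metric on $\cM$ is positive definite. For constant vectors $X$ and $Y$ of type $(1,0)$, we define
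\begin{equation}
R(X,Y)=\pa_X\pa_Y\pa_{\bar X}\pa_{\bar Y}K-g^{i\bar j}\,(\pa_X\pa_Y\pa_{\bar j}K)(\pa_{\bar X}\pa_{\bar Y}\pa_iK)~.
\label{R}
\end{equation}
This is a contraction of the curvature tensor, with the sign used in \cite{KMcA2}. The holomorphic bisectional curvature is a positive multiple of $-R(X,Y)$. We call $X$ transverse at $\phi$ if $\phi^\T X=\phi^\dagger X=0$. The transverse vectors form a space of complex dimension at least $2n-2$, which is closed under complex conjugation.

By the $\sU(1)$ symmetry, it suffices to work at a point with $\chi=0$. We regard $K$ as a function of $N$, $Q=\phi^\T\phi$ and $\bar Q$. It follows from \eqref{dK} that
\begin{equation}
K_{NN}=\kappa s^2~,\qquad 4K_{Q\bar Q}=\frac s\rho+\kappa c^2~,\qquad
2\,\pa_{\bar j}K_Q=\bar\eta_j~,\qquad \eta:=\frac s\rho\,\phi+\kappa c\,\xi~.
\end{equation}
The first derivatives of $N$ and $Q$ vanish in the transverse directions, while $\pa_X\pa_{\bar Y}N=Y^\dagger X$ and $\pa_X\pa_YQ=2X^\T Y$. For transverse $X$ and $Y$, the chain rule therefore gives $\pa_X\pa_Y\pa_{\bar j}K=(X^\T Y)\,\bar\eta_j$ and
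\begin{equation}
R(X,Y)=\kappa s^2\big(|X|^2|Y|^2+|X^\dagger Y|^2\big)+\beta\,|X^\T Y|^2~,
\label{Rtr}
\end{equation}
where $|X|^2=X^\dagger X$ and
\begin{align}
\beta&=\frac s\rho+\kappa c^2-\eta^\dagger g^{-1}\eta\nonumber\\
&=\min_{Z\in{\mathbb C}^{2n}}\Big\{c\,|Z|^2+\frac s\rho\,|1-\phi^\dagger Z|^2+\kappa\,|c-\xi^\dagger Z|^2\Big\}~.
\label{beta}
\end{align}
The second form follows from \eqref{g} by completing the square.

In a causal theory, the metric on $\cM$ is positive definite by (A). Moreover, $s\geq0$, $\kappa\geq0$ and $\rho>0$ on $\cM$. Equations \eqref{Rtr} and \eqref{beta} then give $R(X,Y)\geq0$.

Conversely, suppose that $R(X,Y)\geq0$ for all transverse $X$ and $Y$. Since $n\geq2$, there is a transverse vector with $|X|=1$ and $X^\T X=0$. For this vector,
\begin{equation}
R(X,X)=2\kappa s^2~,\qquad R(X,\bar X)=\kappa s^2+\beta~.
\end{equation}
The first relation gives $s^2\ddot\ell\geq0$ for all $\tau$. If $\ddot\ell$ were negative on an interval, then $s$ would vanish there and $\dot\ell$ would be constant, a contradiction. Hence $\ddot\ell\geq0$.

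We evaluate the second relation at $z=0$. There $\rho=\tau$ and $\kappa=k/(\tau y)$. The vector $\eta=(s+ck)\phi/\tau$ is an eigenvector of $g$ with eigenvalue $y(1+k)$. Thus
\begin{equation}
\tau R(X,\bar X)=s+\frac ky\,(s^2+c^2)-\frac{(s+ck)^2}{y(1+k)}~.
\end{equation}
As $\tau\to0$ we have $k\to0$, and the right-hand side tends to the value of $sc/y$ at $\tau=0$. This must be non-negative, so $\dot\ell(0)\geq1$. Together with $\ddot\ell\geq0$, this gives \eqref{causal}.

We have proved (C): \emph{for any $n\geq2$, the electrodynamics \eqref{CH} is causal if and only if the metric on $\cM$ is positive definite and its transverse holomorphic bisectional curvature is non-positive.}

\subsection{Isometry group}

In this subsection the metric on $\cM$ is positive definite and $\dot\ell\not\equiv1$. For $n=1$ we use the coordinates $\phi_\pm=(\Phi\pm\ri\Psi)/\sqrt2$, in which
\begin{equation}
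N=|\phi_+|^2+|\phi_-|^2~,\qquad \rho=2|\phi_+\phi_-|>0~.
\end{equation}
The torus $\sU(1)\times\sU(1)$ rotates the phases of $\phi_+$ and $\phi_-$ independently. Since $\cM$ is connected, a torus-invariant pluriharmonic function on it is an affine function of $\ln|\phi_\pm|^2$.

We first show that $\cM$ is not an Einstein space, for any $n$. Otherwise $\ln\det g+\lambda K$ would be pluriharmonic for some constant $\lambda$. Restrict this function to the $n=1$ submanifold, on which only the first components of $\Phi$ and $\Psi$ are non-zero. The restriction is invariant under the torus and under $\phi_+\leftrightarrow\phi_-$, so
\begin{equation}
\ln\big(c^{2n-2}\cD\big)+\lambda K=q\ln\rho+{\rm const}
\label{E}
\end{equation}
for some constant $q$. Differentiating at fixed $\tau$, with $K=\ell+\tau yz$, gives
\begin{equation}
\frac{\pa_z\cD}{\cD}+\lambda\tau y=-\frac{qm}{1-mz}~.
\end{equation}
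This is an identity between rational functions of $z$, and the limit $z\to\infty$ shows that $\lambda=0$. If $mk\neq0$ for some $\tau$, then $\cD\to-1$ and $\pa_z\cD/\cD=O(z^{-2})$. This forces $q=0$ and $\cD\equiv-1$, contrary to positivity. So $mk\equiv0$, which means that $y$ is constant and $\cD=(1+m)\tau/\rho$. As $m\neq0$, the variables $\tau$ and $\rho$ are independent, and \eqref{E} fails. In particular, $\cM$ is not hyperk\"ahler, and by \cite{AGF} none of these interacting models has ${\cal N}=2$ supersymmetry.

Now let $n=1$. The Lie derivative of the K\"ahler form along a Killing vector is a parallel self-dual two-form orthogonal to the K\"ahler form. It is therefore the real part of a parallel $(2,0)$-form. If it were non-zero, $\cM$ would be Ricci-flat. Hence every Killing vector is holomorphic.

The Killing vectors form a finite-dimensional representation of the torus. As in the study of automorphisms of toric varieties \cite{Dem}, we decompose its complexification into weight spaces. Holomorphic torus-invariant functions are constant, so a vector of weight $p=(p_+,p_-)\in{\mathbb Z}^2$ has the form
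\begin{equation}
\zeta=\phi^{\,p}\sum_\pm\nu_\pm\,\phi_\pm\pa_\pm+\bar\phi^{\,-p}\sum_\pm\tilde\nu_\pm\,\bar\phi_\pm\bar\pa_\pm~,\qquad
\phi^{\,p}:=\phi_+^{p_+}\phi_-^{p_-}~,
\end{equation}
with constant $\nu_\pm$ and $\tilde\nu_\pm$. The Killing equation states that the function
\begin{equation}
\zeta K=\phi^{\,p}\,\nu\cdot\mu+\bar\phi^{\,-p}\,\tilde\nu\cdot\mu~,\qquad
\mu_\pm:=\phi_\pm\pa_\pm K=c\,|\phi_\pm|^2+\tfrac12s\rho~,
\end{equation}
is pluriharmonic.

To analyse this condition, choose an interval $J$ of $\tau$ on which $y\neq1$. For $\tau\in J$ and small real $\psi$, consider the points $\Phi=\sqrt\tau\cosh\psi$, $\Psi=-\ri y\sqrt\tau\sinh\psi$ of $\cM$. With $t=\re^{2\psi}$ and $\epsilon=\tanh(\gamma/2)$, so that $0<|\epsilon|<1$, we have
\begin{equation}
|\phi_+|^2=\frac{\tau(1+y)^2}{8t}(t-\epsilon)^2~,\qquad
|\phi_-|^2=\frac{\tau(1+y)^2}{8t}(1-\epsilon t)^2~.
\label{phit}
\end{equation}
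Furthermore, $\mu_++\mu_-=y\tau\cosh2\psi$ and $\mu_+-\mu_-=cy\tau\sinh2\psi$. An affine function $f=A(\mu_++\mu_-)+B(\mu_+-\mu_-)+C$ with constant coefficients therefore obeys
\begin{equation}
2t\,f=y\tau(A+Bc)\,t^2+2C\,t+y\tau(A-Bc)~.
\label{f}
\end{equation}
This polynomial in $t$ is non-zero unless $A=B=C=0$.

Let $p=0$. Then $(\nu+\tilde\nu)\cdot\mu$ is an affine function of $\ln|\phi_\pm|^2$. By \eqref{phit}, the logarithms are singular at $t=\epsilon$ and $t=1/\epsilon$, where \eqref{f} is regular. Their coefficients must vanish, and hence $\nu+\tilde\nu=0$. Such a vector $\zeta$ is a combination of the generators of the torus.

Let $p\neq0$. A pluriharmonic function of weight $p$ is a linear combination of $\phi^{\,p}$ and $\bar\phi^{\,-p}$. The Killing equation thus takes the form
\begin{equation}
|\phi_+|^{2p_+}|\phi_-|^{2p_-}f+\tilde f=0~,
\end{equation}
where $f$ and $\tilde f$ are affine in $\mu_\pm$, and both are non-zero if $\zeta\neq0$. By \eqref{phit}, the factor multiplying $f$ has a zero or a pole of order at least two at $t=\epsilon$ or $t=1/\epsilon$. So one of the two polynomials \eqref{f} has a double root at $t=\epsilon^{\pm1}$ for all $\tau\in J$. Since $\epsilon^2=(c-1)/(c+1)$, this requires
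\begin{equation}
A+Bc\neq0~,\qquad A=\pm Bc^2~,\qquad C=-y\tau(A+Bc)\,\epsilon^{\pm1}~.
\end{equation}
The first two relations imply that $B\neq0$ and that $c$ is constant on $J$. The third then makes the constant $C$ a non-zero multiple of $\tau$, which is impossible.

This completes the proof of (D): \emph{for $n=1$, every Killing vector of $\cM$ is a generator of $\sU(1)\times\sU(1)$.} For $n\geq2$ the group $\sO(2n)\times\sU(1)$ acts by isometries, but we have not determined whether there are others.

\subsection{The superconformal case}

For the ModMax theory with $\gamma>0$ and arbitrary $n$, the K\"ahler potential on $\cM$ is $K=c\,\phi^\dagger\phi+s\,|\phi^\T\phi|$. It is homogeneous, so $\cM$ is a K\"ahler cone, as in \cite{KMcA2}. In terms of the chiral superfields $Z=\sqrt c\,\phi$ and $Z_0=\sqrt{s\,\phi^\T\phi}$, we have
\begin{equation}
K=Z^\dagger Z+\bar Z_0Z_0~,\qquad Z_0^2=Z^\T Z\,\tanh\gamma~.
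\label{quadric}
\end{equation}
Thus $\cM$ is the quotient by $Z_0\to-Z_0$ of the part $Z_0\neq0$ of a quadric cone in flat ${\mathbb C}^{2n+1}$, with the induced metric.

The quadric is smooth away from the origin. Hence, for $\phi\neq0$, the singularity of the metric at $\phi^\T\phi=0$ noted in \cite{KMcA2} is a ${\mathbb Z}_2$ orbifold singularity, near which the curvature stays bounded. Moreover, \eqref{R} is now the squared norm of the normal part of $\pa_X\pa_Y(Z,Z_0)$. The bisectional curvature is therefore non-positive in all directions.

The constraint in \eqref{quadric} may be imposed by a chiral Lagrange multiplier $\Lambda$, as is done for quadric target spaces in \cite{HN}. This gives the polynomial action
\begin{equation}
\int\rd^4x\,\rd^4\theta\,\big(Z^\dagger Z+\bar Z_0Z_0\big)
+\Big\{\int\rd^4x\,\rd^2\theta\,\Lambda\big(Z_0^2-Z^\T Z\,\tanh\gamma\big)+{\rm c.c.}\Big\}~.
\end{equation}
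Adding a kinetic term for $\Lambda$ produces a renormalisable Wess--Zumino model. Its branch of vacua with $\Lambda=0$ is the quadric \eqref{quadric}, and the tree-level metric on this branch is that of the ModMax $\sigma$-model.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{KMcA} S.~M.~Kuzenko and I.~N.~McArthur, ``Self-dual supersymmetric nonlinear sigma models,'' JHEP {\bf 09} (2013) 042 [arXiv:1306.3407].

\bibitem{BB} I.~Bialynicki-Birula, ``Nonlinear electrodynamics: Variations on a theme by Born and Infeld,'' in {\it Quantum Theory of Particles and Fields}, World Scientific, 1983, pp.~31--48.

\bibitem{GR1} G.~W.~Gibbons and D.~A.~Rasheed, ``Electric-magnetic duality rotations in nonlinear electrodynamics,'' Nucl.\ Phys.\ B {\bf 454} (1995) 185 [hep-th/9506035].

\bibitem{GZ} M.~K.~Gaillard and B.~Zumino, ``Nonlinear electromagnetic self-duality and Legendre transformations,'' hep-th/9712103.

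\bibitem{CH} R.~Courant and D.~Hilbert, {\it Methods of Mathematical Physics}, Vol.~II, Interscience, 1962.

\bibitem{PS} M.~Perry and J.~H.~Schwarz, ``Interacting chiral gauge fields in six dimensions and Born-Infeld theory,'' Nucl.\ Phys.\ B {\bf 489} (1997) 47 [hep-th/9611065].

\bibitem{RT1} J.~G.~Russo and P.~K.~Townsend, ``Causal self-dual electrodynamics,'' arXiv:2401.06707.

\bibitem{BLST} I.~Bandos, K.~Lechner, D.~Sorokin and P.~K.~Townsend, ``A non-linear duality-invariant conformal extension of Maxwell's equations,'' Phys.\ Rev.\ D {\bf 102} (2020) 121703 [arXiv:2007.09092].

\bibitem{SPL} G.~O.~Schellstede, V.~Perlick and C.~L\"ammerzahl, ``On causality in nonlinear vacuum electrodynamics of the Pleba\'nski class,'' Annalen Phys.\ {\bf 528} (2016) 738 [arXiv:1604.02545].

\bibitem{RT2} J.~G.~Russo and P.~K.~Townsend, ``Dualities of self-dual nonlinear electrodynamics,'' JHEP {\bf 09} (2024) 107 [arXiv:2407.02577].

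\bibitem{RT3} J.~G.~Russo and P.~K.~Townsend, ``Simplified self-dual electrodynamics,'' arXiv:2505.08869.

\bibitem{KR} S.~M.~Kuzenko and J.~Ruhl, ``Generalisations of the Russo-Townsend formulation,'' arXiv:2511.20051.

\bibitem{K26} S.~M.~Kuzenko, ``Nonlinear self-duality for arbitrary spin, superspin, and supersymmetry type,'' arXiv:2602.04336.

\bibitem{KMcA2} S.~M.~Kuzenko and I.~N.~McArthur, ``A supersymmetric nonlinear sigma model analogue of the ModMax theory,'' JHEP {\bf 05} (2023) 127 [arXiv:2303.15139].

\bibitem{AGF} L.~Alvarez-Gaum\'e and D.~Z.~Freedman, ``Geometrical structure and ultraviolet finiteness in the supersymmetric $\sigma$-model,'' Commun.\ Math.\ Phys.\ {\bf 80} (1981) 443.

\bibitem{Dem} M.~Demazure, ``Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona,'' Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 3} (1970) 507.

\bibitem{HN} K.~Higashijima and M.~Nitta, ``Supersymmetric nonlinear sigma models as gauge theories,'' Prog.\ Theor.\ Phys.\ {\bf 103} (2000) 635 [hep-th/9911139].

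\end{thebibliography}
\end{footnotesize}

\end{document}
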